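\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Approximation properties of free spaces]{Short proofs of two approximation theorems for Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B28, 46B80}

\begin{abstract}
We give elementary proofs of two theorems of Lancien and Perneck\'a. The free space over a metric space with doubling constant $D$ has the bounded approximation property with constant $1+8\log(1+D^2)$. The free spaces over $\ell_1^N$ and $\ell_1$ have monotone finite-dimensional Schauder decompositions. The first proof needs no extension theorem, and the second needs no interpolation on hypercubes.
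\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a \emph{pointed} metric space, with origin $0$. We write $\Lip(f)$ for the best Lipschitz constant of a map $f$, and $\Lip_0(M)$ for the Banach space of Lipschitz functions $f:M\to\R$ vanishing at $0$, normed by $\Lip(f)$. Evaluation at $x\in M$ is a functional $\delta(x)\in\Lip_0(M)^*$. We have $\delta(0)=0$ and $\|\delta(x)-\delta(y)\|=d(x,y)$, and the $\delta(x)$ with $x\ne0$ are linearly independent. Their closed linear span $\F(M)$ is the \emph{Lipschitz-free space} over $M$. Our proofs use only the following two basic facts about it (see \cite{GK} or \cite{W}).

\smallskip
\noindent (a) If $Z$ is a Banach space and $\Phi:M\to Z$ is Lipschitz with $\Phi(0)=0$, there is a unique bounded linear operator $\F(M)\to Z$ sending each $\delta(x)$ to $\Phi(x)$. Its norm is $\Lip(\Phi)$. We call it the \emph{linearization} of $\Phi$.

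\smallskip
\noindent (b) If $0\in G\subset M$, then $\F(G)$ is canonically isometric to the closed span of $\delta(G)$ in $\F(M)$.

\smallskip
Godefroy and Kalton \cite{GK} showed that a Banach space and its free space have the bounded approximation property (BAP) with the same constants. On the other hand, Godefroy and Ozawa \cite{GO} found compact metric spaces whose free spaces fail the BAP. In \cite{LP}, Lancien and Perneck\'a obtained two positive results. The first is that $\F(M)$ has the $C(1+\log D)$-BAP if $M$ has doubling constant $D$, where $C$ is universal. The second is that $\F(\ell_1^N)$ and $\F(\ell_1)$ have monotone finite-dimensional Schauder decompositions (FDD). The purpose of this note is to prove both results in full by simpler means.

In \cite{LP}, the first result is deduced from the extension theorem of Lee and Naor \cite{LN}. That theorem has since received shorter proofs, by A. and Y. Brudnyi \cite{BB}, by Bru\`e, Di Marino and Stra \cite{BDS} and by Basso \cite{Ba}. Each of them requires either a Whitney-type covering, involving all scales, or the existence of a doubling measure. In Section 2 we bypass extension altogether and write down the finite-rank operators as weighted averages over a single net (Corollary \ref{doubling}). It is known that approximate extensions suffice for the BAP \cite{G,AP}, and Jung, Petitjean, Proch\'azka and Quilis \cite{JPPQ} have built approximate retractions onto nets from random partitions. The idea of gaining a logarithm by normalizing steep bump functions is due to Johnson, Lindenstrauss and Schechtman \cite{JLS}, and it is also used in \cite{BDS,Ba}. Our contribution is a choice of weights for which the global Lipschitz estimate takes a few lines.

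The second result is proved in \cite{LP} by interpolating on hypercubes, estimating the partial derivatives of the interpolant, and checking that the resulting projections commute. This interpolation also underlies the Schauder bases of H\'ajek and Perneck\'a \cite{HP}. Albiac, Ansorena, C\'uth and Doucha \cite{AACD} later presented it through product formulas. In Section 3 we refine a finite grid by one hyperplane at a time. We then only have to interpolate between two points, and no commutation relation has to be verified.

\section{Bounded approximation property for Lipschitz-free spaces and averages over nets}

A Banach space $Z$ has the \emph{$\lambda$-BAP} if its identity can be approximated, uniformly on compact sets, by finite-rank operators of norm at most $\lambda$. Because the norms are bounded, it is enough to have a net of such operators converging to the identity at each point of a set with dense linear span.

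We write $B(x,r)$ for open balls, $|x|=d(x,0)=\|\delta(x)\|$ and $t^+=\max\{t,0\}$. Logarithms are natural. We begin with a statement that isolates what is needed from $M$.

\begin{Theorem}\label{nets}
Let $M$ be a pointed metric space and let $K\ge1$. Suppose that for arbitrarily small $\eps>0$ there is a set $A\subset M$ such that:

\noindent {\rm (i)} every ball contains only finitely many points of $A$;

\noindent {\rm (ii)} for every $x\in M$, the ball $B(x,\eps)$ contains at least one point of $A$, and $B(x,2\eps)$ contains at most $K$ points of $A$.

\noindent Then $\F(M)$ has the $(1+8\log(1+K))$-BAP.
\end{Theorem}

\begin{proof}
Fix such $\eps$ and $A$. We shall cut off the map $\delta$ far from the origin, and then average it over nearby points of $A$.

\smallskip
\noindent\emph{The cut-off.} Put $\chi(x)=(1-\eps|x|)^+$ and $g(x)=\chi(x)\delta(x)$. Then $g:M\to\F(M)$ is $1$-Lipschitz. Indeed, let $|x|\le|y|$. If $\chi(x)=0$, then $g(x)=g(y)=0$. Otherwise,
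\begin{align*}
\|g(x)-g(y)\|&\le\chi(y)\,d(x,y)+(\chi(x)-\chi(y))\,|x|\\
&\le(\chi(x)+\eps|x|)\,d(x,y)=d(x,y).
\end{align*}

\smallskip
\noindent\emph{The weights.} Let $p=\eps^{-1}\log(1+K)$. For $a\in A$ and $x\in M$, set
$$
w_a(x)=\big(e^{p(2\eps-d(x,a))}-1\big)^+,\qquad W(x)=\sum_{a\in A}w_a(x).
$$
The weight $w_a(x)$ vanishes unless $d(x,a)<2\eps$, and it is at least $K$ if $d(x,a)<\eps$. So by (ii), the sum has at most $K$ nonzero terms, and $W(x)\ge K$. Define
$$
\varphi_a(x)=\frac{w_a(x)}{W(x)},\qquad \Phi(x)=\sum_{a\in A}\varphi_a(x)\,g(a).
$$

\smallskip
\noindent\emph{The Lipschitz estimate.} Let $x,y\in M$, labelled so that $W(y)\le W(x)$. Put $\alpha_a=(\varphi_a(x)-\varphi_a(y))^+$ and $\beta_a=(\varphi_a(y)-\varphi_a(x))^+$. Since $\sum_a\varphi_a=1$, the families $(\alpha_a)$ and $(\beta_a)$ have the same sum $\theta\le1$. Hence
$$
\Phi(x)-\Phi(y)=\sum_a\alpha_a\big(g(a)-g(x)\big)+\theta\big(g(x)-g(y)\big)+\sum_a\beta_a\big(g(y)-g(a)\big).
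$$
Only points $a\in B(x,2\eps)$ contribute to the first sum, and only points $a\in B(y,2\eps)$ to the second. Therefore
\begin{equation}\label{transport}
\|\Phi(x)-\Phi(y)\|\le d(x,y)+4\eps\theta.
\end{equation}
To bound $\theta$, note that if $w_a(x)>0$, the triangle inequality gives
$$
1+w_a(y)\ge(1+w_a(x))\,e^{-p\,d(x,y)}\ge(1+w_a(x))(1-p\,d(x,y)).
$$
Thus $w_a(x)-w_a(y)\le p\,d(x,y)(1+w_a(x))$. We sum over the at most $K$ points $a$ with $w_a(x)>0$. Using first $W(y)\le W(x)$ and then $K\le W(x)$, we get
$$
\theta\le\sum_a\frac{(w_a(x)-w_a(y))^+}{W(x)}\le p\,d(x,y)\,\frac{K+W(x)}{W(x)}\le2p\,d(x,y).
$$
By \eqref{transport}, $\Lip(\Phi)\le1+8p\eps=1+8\log(1+K)$.

\smallskip
\noindent\emph{Conclusion.} Let $T_\eps$ be the linearization of $\Phi-\Phi(0)$, so that $\|T_\eps\|\le1+8\log(1+K)$. By (i), $g(a)=0$ for all but finitely many $a\in A$, so $T_\eps$ has finite rank. For every $x\in M$ we have $\|\Phi(x)-g(x)\|\le2\eps$ and $\|g(x)-\delta(x)\|\le\eps|x|^2$. In particular $\|\Phi(0)\|\le2\eps$, and
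$$
\|T_\eps\delta(x)-\delta(x)\|\le\eps\,(4+|x|^2).
$$
It remains to let $\eps$ tend to $0$.
\end{proof}

A metric space is \emph{doubling with constant} $D\ge1$ if each of its open balls is covered by at most $D$ open balls of half the radius. We now obtain \cite[Corollary 2.2]{LP}, with $C=16$.

\begin{Corollary}\label{doubling}
If the pointed metric space $M$ is doubling with constant $D$, then $\F(M)$ has the $\lambda$-BAP with
$$
\lambda=1+8\log(1+D^2)\le16(1+\log D).
$$
\end{Corollary}

\begin{proof}
Given $\eps>0$, let $A$ be a maximal subset of $M$ whose distinct points are at distance at least $\eps$. By maximality, $A$ meets every ball $B(x,\eps)$. For $k\in\N$, the ball $B(x,2^k\eps)$ is covered by at most $D^{k+1}$ open balls of radius $\eps/2$, and each of these contains at most one point of $A$. So Theorem \ref{nets} applies with $K=D^2$.
\end{proof}

\noindent{\bf Remarks.}

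1) Radial cut-offs are a standard tool in free spaces; see Kalton \cite{K}. A computation like ours for $g$ appears, in normed spaces, in \cite{CK}.

2) The operators $T_\eps$ are not projections in general. In particular, our argument does not give the complementation result for subsets of Euclidean space in \cite[Proposition 2.3]{LP}.

3) Lancien and Perneck\'a reach their corollary through a conditional statement \cite[Theorem 2.1]{LP}: if a separable $M$ has an $L$-gentle partition of unity with respect to every closed subset, then $\F(M)$ has the $3L$-BAP. We did not need it, but it also follows quickly from (a), by a computation found in \cite{AP}.

Let $G\subset M$ be finite with $0\in G$. An $L$-gentle partition with respect to $G$ consists of a measure space $(\Omega,\mu)$, a measurable map $\gamma:\Omega\to G$ and functions $\psi_x$ on $\Omega$. These are probability densities for $x\notin G$, are zero for $x\in G$, and satisfy
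$$
\int_\Omega|\psi_x-\psi_y|\,d(\gamma,x)\,d\mu\le L\,d(x,y)\qquad(x,y\in M).
$$
If $M\neq\{0\}$, the case $G=\{0\}$, $y=0$ shows that $L\ge1$. Put $\Phi=\delta$ on $G$ and $\Phi(y)=\int\psi_y\,\delta(\gamma)\,d\mu$ for $y\notin G$. Then, for all $x\in M$ and $y\notin G$,
$$
\Phi(x)-\Phi(y)=\int_\Omega(\psi_x-\psi_y)\big(\delta(\gamma)-\delta(x)\big)\,d\mu .
$$
So $\Phi$ is $L$-Lipschitz, and its linearization is a finite-rank operator fixing $\delta(G)$ pointwise. As $G$ is arbitrary, $\F(M)$ has the $L$-BAP.

\section{Monotone decompositions of $\F(\ell_1^N)$ and $\F(\ell_1)$}

Nonzero finite-dimensional subspaces $(Y_n)_{n=1}^\infty$ of a Banach space $Z$ form an \emph{FDD} of $Z$ if each $z\in Z$ is, in exactly one way, the sum of a series $\sum_ny_n$ with $y_n\in Y_n$. The FDD is \emph{monotone} if the partial sum projections have norm one. As usual, $\ell_1^N$ is $\R^N$ with the norm $\sum_i|x_i|$. The following is \cite[Theorem 3.1]{LP}.

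\begin{Theorem}\label{fdd}
Let $X$ be $\ell_1$, or $\ell_1^N$ for some $N\in\N$. Then $\F(X)$ has a monotone FDD.
\end{Theorem}

We shall construct finite grids $G_0\subset G_1\subset\cdots$ with dense union in $X$, such that $\F(G_{n-1})$ is $1$-complemented in $\F(G_n)$. Each projection needs to be defined only on the next grid, which is why one linear interpolation will be enough.

\subsection{Notation and projection lemma}

Let $(H,d)$ be a finite pointed metric space, and let $T\subset\R$ be a finite set containing $0$. We give $H\times T$ the origin $(0,0)$ and the metric $d(h,h')+|u-u'|$. When $H$ is a single point, the next lemma is the familiar step in the construction of the Faber--Schauder system.

\begin{Lemma}\label{slice}
For every $t\in T\setminus\{0\}$, there is a contractive projection from $\F(H\times T)$ onto $\F\big(H\times(T\setminus\{t\})\big)$.
\end{Lemma}

\begin{proof}
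If $t$ has two neighbours $r<t<s$ in $T$, write $t=(1-\lambda)r+\lambda s$. If it has only one, let $r=s$ be that neighbour and let $\lambda=0$. Define
$$
\Phi(h,t)=(1-\lambda)\,\delta(h,r)+\lambda\,\delta(h,s),\qquad\Phi(h,u)=\delta(h,u)\quad\text{for }u\ne t.
$$
For fixed $u$, the map $\Phi(\cdot,u)$ is a convex combination of isometries, so it is $1$-Lipschitz. For fixed $h$, we have
\begin{align*}
\|\Phi(h,t)-\Phi(h,r)\|&=\lambda(s-r)\le|t-r|,\\
\|\Phi(h,t)-\Phi(h,s)\|&=(1-\lambda)(s-r)\le|s-t|.
\end{align*}
Thus $\Phi(h,\cdot)$ is $1$-Lipschitz on each pair of consecutive points of $T$, and hence on $T$. Since the metric on $H\times T$ is the sum metric, $\Phi$ is $1$-Lipschitz. Its linearization is the required projection.
\end{proof}

\subsection{Proof of Theorem \ref{fdd}}

Let $I$ be the set of coordinates of $X$, and let $(i_n,t_n)_{n=1}^\infty$ enumerate $I\times(\mathbb Q\setminus\{0\})$ without repetition. For $n\ge0$, put
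$$
G_n=\prod_{i\in I}\big(\{0\}\cup\{t_k:\ k\le n,\ i_k=i\}\big).
$$
All but at most $n$ factors equal $\{0\}$, so $G_n$ is a finite subset of $X$. These sets increase from $G_0=\{0\}$, and their union consists of all finitely supported rational vectors. By (b), the spaces $\F(G_n)$ therefore form a strictly increasing sequence of finite-dimensional subspaces of $\F(X)$, with dense union $E$.

The grid $G_{n-1}$ is obtained from $G_n$ by deleting $t_n$ from the factor of index $i_n$. We apply Lemma \ref{slice}, taking for $T$ this factor and for $H$ the product of the others with the $\ell_1$-metric. This gives a contractive projection $P_n$ from $\F(G_n)$ onto $\F(G_{n-1})$.

The rest is the classical criterion for decompositions. Let $Y_n=\ker P_n$. Then $\F(G_n)=Y_1\oplus\dots\oplus Y_n$, and for $y_k\in Y_k$,
$$
\|y_1+\dots+y_{n-1}\|=\|P_n(y_1+\dots+y_n)\|\le\|y_1+\dots+y_n\|.
$$
So the partial sum projections $S_n:\sum_ky_k\mapsto\sum_{k\le n}y_k$ are contractive on $E$, and they extend to contractions on $\F(X)$. They converge pointwise to the identity on $E$, and hence on $\F(X)$. Every $\mu\in\F(X)$ is thus the sum of the terms $(S_n-S_{n-1})\mu\in Y_n$, where $S_0=0$. Applying $S_n-S_{n-1}$ to any expansion of $\mu$ shows that this one is unique. Therefore $(Y_n)_{n=1}^\infty$ is a monotone FDD of $\F(X)$.\qed

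\medskip
\noindent{\bf Remark.} The same proof applies to any infinite set of the form $\{x\in X:\ x_i\in F_i\text{ for all }i\}$, where $0\in F_i\subset\R$. One only replaces $\mathbb Q$, in the $i$-th coordinate, by a countable dense subset of $F_i$. For instance, the free spaces over $[0,1]^N$ and $\mathbb Z^N$ with the $\ell_1$-metric, and over the integer grid of $\ell_1$, have monotone FDDs.

\end{document}
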